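# Lie's third theorem for Q-groupoids: the exact obstruction in finite and infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltiță and Pelletier proved that finite-dimensional transitive Lie algebroids over second countable manifolds integrate to groupoids in Barre's category of Q-manifolds. We determine exactly which Lie algebroids, finite-dimensional or Banach, have such an integration: those for which no smooth curve in the monodromy set leaves the zero section. We deduce that every separable transitive Banach–Lie algebroid has one, as do all its subalgebroids. We also extend the Crainic–Fernandes theorem to Banach–Lie algebroids, prove Lie's second theorem for Q-groupoids, and give examples showing that the hypotheses are needed.

## 1. Introduction

Q-manifolds [Ba] are a narrow generalization of manifolds that includes quotients such as $\mathbb R/\mathbb Q$. Call a Lie algebroid *Q-integrable* if it is the Lie algebroid of a Q-groupoid. Call it *integrable* if it is the Lie algebroid of a Lie groupoid, whose arrow manifold may be non-Hausdorff.

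### Previous results

- Beltiță and Pelletier [BP, Cor. 8.7] proved that every finite-dimensional transitive Lie algebroid over a second countable manifold is Q-integrable. They differentiate morphisms only between locally trivial Q-groupoids, and postpone the general Lie functor.
- Crainic and Fernandes [CF, Thm. 4.1] proved that a finite-dimensional Lie algebroid is integrable if and only if its monodromy groups are locally uniformly discrete.
- Every finite-dimensional Lie algebroid integrates in the larger categories of étale stacks (Tseng–Zhu [TZ]) and quasi-étale diffeological spaces (Villatoro [Vi]). These results do not decide when a Q-groupoid exists.
- For Banach–Lie algebroids, Shaltut [Sh] proved *local* integrability, and Pelletier and Schmeding [PS] developed the theory of path homotopies. For Banach–Lie *algebras*, the obstruction to integrability is due to van Est and Korthagen [EK]. Plaisant studied their integration to Q-groups in the separable case; see [BP2] for that work and for integration in a larger category.

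### New results

Manifolds are smooth, Hausdorff and modelled on real Banach spaces. No countability is assumed unless stated. Banach–Lie algebroids are *first-order*, as recalled in §2.1. This is automatic in finite dimensions and is necessary even for local integrability [Sh].

Let $A\to M$ be a Lie algebroid with anchor $\rho$, and let $\mathcal G(A)$ be its groupoid of $A$-paths modulo homotopy. Define the *monodromy set*
$$N(A)=\{v\in A:\ \rho v=0,\text{ and the constant path }v\text{ is homotopic to the zero path}\},$$
and put $N_x=N(A)\cap A_x$. Our criterion is:

> **(Q)** Every smooth curve in $A$, defined on an open interval, that lies in $N(A)$ and meets the zero section is contained in the zero section.

Equivalently, the zero set of each smooth curve in $N(A)$ is open. So (Q) involves only a neighbourhood of the zero section. There, in finite dimensions, $N(A)$ is the union of the monodromy groups of [CF]. Indeed, [CF] also requires $v$ to be central in $\ker\rho_x$; but $e^{\operatorname{ad}v}=1$ by [CF, Cor. 1.7], which forces $\operatorname{ad}v=0$ for small $v$.

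**Theorem A.** *Let $A$ be any Lie algebroid, finite-dimensional or Banach.*

1. *$A$ is Q-integrable if and only if* (Q) *holds. In that case $\mathcal G(A)$ is a Q-groupoid with Lie algebroid $A$.*
2. *$A$ is integrable if and only if the zero section is open in $N(A)$.*

To my knowledge, part 1 is new even in finite dimensions. Part 2 is the theorem of [CF] in finite dimensions, and its Banach case is new.

Call $A$ *transitive* if each $\rho_x$ is surjective with complemented kernel.

**Theorem B.**

1. *Every transitive Banach–Lie algebroid with second countable base and separable fibres is Q-integrable. If the base is connected, $\mathcal G(A)$ is locally trivial.*
2. *If $A'$ is Q-integrable and some morphism $A\to A'$ is injective on each $\ker\rho_x$, then $A$ is Q-integrable. In particular, every Lie subalgebroid of an algebroid as in part 1 is Q-integrable.*

The main theorem of [BP] is the finite-dimensional case of part 1.

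**Theorem C.** *Differentiation is a functor from Q-groupoids to Lie algebroids. If $A$ is Q-integrable and $H$ is a Q-groupoid, every morphism $A\to\operatorname{Lie}(H)$ is the derivative of a unique Q-groupoid morphism $\mathcal G(A)\to H$.*

In §7 we make (Q) explicit for a class that includes Poisson manifolds fibred by their symplectic leaves. In §8 we show that Theorem B(1) fails if transitivity holds only on a dense open set, or if either countability hypothesis is removed.

The path groupoid is due to Cattaneo–Felder, Ševera, Weinstein and Crainic–Fernandes. We adapt ideas from [CF], the realization form of [CMS, Sh], and the use of plots in [Vi]. The proofs of Theorems A–C do not assume the integration theorems of those papers.

## 2. Preliminaries

Write $I=[0,1]$. Submersions are split. We freely use existence, uniqueness and smooth dependence on parameters for ordinary differential equations (ODEs) in Banach spaces. In particular, solvability on a compact time interval is an open condition on the parameters.

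### 2.1. Flat forms

A Lie algebroid is an anchored Banach vector bundle with a sheaf of Lie brackets on its local sections. *First-order* means that in each trivialization $U\times F$ over a chart,
$$[\alpha,\beta]=D\beta(\rho\alpha)-D\alpha(\rho\beta)+C(\alpha,\beta),$$
where $\rho_x$ is bounded linear, $C_x$ is bounded, bilinear and alternating, and both are smooth in $x$ for the operator norm. Write $e_u$ for the constant section with value $u\in F$. The Lie algebroid identities give
$$D\rho(\rho u)v-D\rho(\rho v)u=\rho\, C(u,v),\qquad \sum_{\rm cyc}\big(DC(\rho u)(v,w)+C(u,C(v,w))\big)=0. \tag{1}$$

A *morphism* is a bundle map whose pull-back commutes with the Chevalley–Eilenberg differentials on local forms. A *flat form* on $Y$ is a morphism $TY\to A$, where $Y$ may have factors $I$. Locally, a bundle map $TY\to A$ consists of a base map $\gamma$ and an $F$-valued 1-form $\omega$. It is flat exactly when
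$$R:=d\gamma-\rho_\gamma\omega=0,\qquad S:=d\omega+\tfrac12C_\gamma(\omega\wedge\omega)=0.$$
Flat forms pull back to flat forms. An *$A$-path* is a flat form $a\,dt$ on $I$, that is, a smooth curve $a$ in $A$ over a curve $\gamma$ with $\rho a=\dot\gamma$.

The next lemma is a version of [CF, Prop. 1.3].

**Lemma 1.** *Let $\phi$ be a flat form on $Y$. Let $b:I\times Y\to A$ be smooth, with base map $\gamma$. Suppose that each $\epsilon\mapsto b(\epsilon,y)$ is an $A$-path and that $\gamma(0,\cdot)$ is the base map of $\phi$. Then there is a unique flat form $\Phi$ on $I\times Y$ with $\Phi(\partial_\epsilon)=b$ and $\Phi|_{\{0\}\times Y}=\phi$. It depends smoothly on any parameters in the data.*

*Proof.* First suppose that $\gamma$ lies in one trivializing chart, and write $\omega=b\,d\epsilon+\omega_\epsilon$. By hypothesis $\iota_{\partial_\epsilon}R=0$. The equation $\iota_{\partial_\epsilon}S=0$ reads
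$$\partial_\epsilon\omega_\epsilon=d_Yb-C_\gamma(b,\omega_\epsilon). \tag{2}$$
This inhomogeneous linear ODE has a unique solution on $I$ with $\omega_0=\phi$, and the solution is smooth in all parameters.

For any pair $(\gamma,\omega)$, the identities (1) give
$$dR=-D\rho(R)\wedge\omega-\rho S,\qquad dS=\tfrac12DC(R)\wedge(\omega\wedge\omega)+C(S\wedge\omega).$$
For our solution, Cartan's formula gives $\partial_\epsilon(R,S)=\iota_{\partial_\epsilon}(dR,dS)$. This is a homogeneous linear ODE for $(R,S)$. Since $(R,S)$ vanishes at $\epsilon=0$, it vanishes everywhere.

In general, near each $y_0$, cover $I$ by finitely many overlapping intervals on which the first case applies, and solve successively. The solutions patch by uniqueness. ∎

### 2.2. Q-manifolds and Q-groupoids

A *Q-atlas* on a set $\mathcal S$ is a surjection $\pi:X\to\mathcal S$ from a manifold with two properties [Ba, BP, BP2].

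- If $\pi(x)=\pi(x')$, there is a local diffeomorphism $h$ with $h(x)=x'$ and $\pi h=\pi$.
- If $f,f':T\to X$ are smooth and $\pi f=\pi f'$, then $\{f=f'\}$ is open.

A *Q-manifold* is a set with an equivalence class of Q-atlases, two atlases being equivalent if their disjoint union is one. A *plot* is a map from a manifold to $\mathcal S$ that lifts locally to smooth maps into $X$. The *Q-smooth* maps are those that send plots to plots.

We use the following reformulation, which is known from work of Ahmadi and Miyamoto; see [Mi]. Suppose a set $\mathcal S$ carries a class of maps from manifolds, called plots, which is defined by a local condition and is stable under precomposition with smooth maps. Call a plot $\pi:X\to\mathcal S$ a *chart* if:

- **(E1)** whenever $p$ is a plot and $p(z_0)=\pi(x_0)$, there is a smooth $f$ near $z_0$ with $f(z_0)=x_0$ and $\pi f=p$;
- **(E2)** the germ of such an $f$ at $z_0$ is unique.

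**Lemma 2.** *A Q-atlas is a chart. Conversely, if the images of some charts cover $\mathcal S$, their disjoint union is a Q-atlas whose plots are the given ones.*

*Proof.* The second atlas axiom is (E2). The first gives (E1), by composing any local lift with $h$.

Conversely, a disjoint union of charts is a chart $\pi$. If $\pi(x)=\pi(x')$, then (E1) gives $\pi$-preserving germs from $x$ to $x'$ and back. They are mutually inverse by (E2). The two classes of plots agree by (E1). ∎

Since transition germs are unique, tangent spaces, vector fields, brackets and forms can be defined in charts.

A *Q-groupoid* is a groupoid $H\rightrightarrows M$, with $H$ a Q-manifold and $M$ a manifold, such that:

- the source $\mathbf s$ is a submersion in every chart;
- the unit map is a plot;
- inverses of plots, and products of composable plots, are plots.

In finite dimensions this is [BP, Def. 6.5], because the composable pairs form an initial Q-submanifold of $H\times H$ [BP, Prop. 6.2]. The target $\mathbf t$ is then also a submersion. We call $H$ *locally trivial* if $(\mathbf t,\mathbf s)$ is a surjective submersion.

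The Lie algebroid $\operatorname{Lie}(H)$ has fibres $\ker T_{1_x}\mathbf s$, anchor $T\mathbf t$, and the bracket of right-invariant vector fields $\vec\alpha$ [BP, §6.3]. The Maurer–Cartan form $\theta_H$ on source fibres is defined by $\theta_H(\vec\alpha)=\alpha\circ\mathbf t$. In charts it is a partial derivative of a lift of $(g,h)\mapsto gh^{-1}$, so it is smooth, and it is fibrewise invertible. The usual computations in charts, as in [Sh, Prop. 2.5], show that the bracket is first-order, with $C_x(u,v)=[\vec e_u,\vec e_v](1_x)$, and that $\theta_H$ is flat.

### 2.3. The path groupoid

A *homotopy* of $A$-paths is a flat form $a\,dt+b\,d\epsilon$ on $I^2$ with $b=0$ for $t\in\{0,1\}$. Fix a smooth $\tau:\mathbb R\to I$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. After pull-back by $\tau$, paths and homotopies can be concatenated.

The homotopies that prove the groupoid axioms for ordinary paths are reparametrizations, so they apply to flat forms by pull-back. Hence the homotopy classes form a groupoid $\mathcal G(A)\rightrightarrows M$. A morphism $\psi$ of algebroids induces a groupoid morphism $\mathcal G(\psi)$. In finite dimensions, $\mathcal G(A)$ is the groupoid of [CF], by [CF, Lemma 1.5].

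Linear homotopies give the following rule.

> **Convexity rule.** If $\Phi$ is a flat form on a convex set, the class $[c^*\Phi]$ of a path $c$ depends only on the endpoints of $c$, and is multiplicative under concatenation.

A *plot* of $\mathcal G(A)$ is a map that is locally $z\mapsto[a_z]$, with $a_z(t)$ smooth in $(z,t)$. The unit map is a plot. Products and inverses of plots are plots, and the source and target of a plot are smooth.

**Extending sections.** Let $K=I$ or $I^2$, and let $b:K\to A$ be smooth over $\gamma$. Choose a finite smooth partition of unity $(\chi_j)$ on $K$, with supports $K_j$, and trivializations $U_j\times F_j$ with $\gamma(K_j)\subset U_j$. Let $\beta_j:K\to F_j$ be $\chi_j$ times the fibre coordinate of $b$, extended by zero. Then
$$\eta_\beta(q,x)=\sum_j e^{(j)}_{\beta_j(q)}(x) \tag{3}$$
is a smooth $q$-dependent section on the open set $\{(q,x):x\in U_j\text{ whenever }q\in K_j\}$. It satisfies $\eta_\beta(q,\gamma(q))=b(q)$, and $\eta_\beta(q,\cdot)=0$ wherever $b(q)=0$. No bump functions on $M$ are needed.

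**Translations.** Let $\eta_t$, $t\in I$, be a time-dependent local section. Let $W$ be the open set of $x$ for which the integral curve $\gamma_x$ of $\rho\eta_t$ starting at $x$ exists on $I$. Then $\sigma_\eta(x)=[\eta_t(\gamma_x(t))]$ is a plot on $W$, and $\varphi=\mathbf t\sigma_\eta$ is a diffeomorphism onto an open set $W'$. Put
$$\Lambda_\eta:\mathbf t^{-1}(W)\to\mathbf t^{-1}(W'),\qquad \Lambda_\eta(g)=\sigma_\eta(\mathbf tg)\,g.$$
Its inverse is $g\mapsto\sigma_\eta(\varphi^{-1}\mathbf tg)^{-1}g$, and both maps preserve plots. By (3), every arrow has the form $\Lambda_\eta(1_x)$.

## 3. The exponential map

In this section $A$ is arbitrary. Fix $x_*\in M$ and a trivialization $U_0\times F$ over a convex chart domain containing $x_*$, on which $\|D\rho\|\le\kappa$ for some $\kappa>0$.

Let $V=U\times B$, where $U$ is an open neighbourhood of $x_*$ and $B\subset F$ is an open ball about $0$ of radius less than $1/\kappa$. Take $V$ so small that, for $v=(x,u)\in V$, the integral curve $\gamma_v$ of $\rho e_u$ starting at $x$ exists in $U_0$ on $I$. Define
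$$\ell_v(t)=(\gamma_v(t),u),\qquad E:V\to\mathcal G(A),\quad E(v)=[\ell_v].$$

Apply Lemma 1 with $Y=B$, with $\phi$ the zero form at $x$, and with $b(\epsilon,u)=\ell_{(x,u)}(\epsilon)$. This gives a flat form $\Phi_x$ on $I\times B$. Its restriction to $\epsilon=1$ is a flat form $\theta$ on the fibre $\{x\}\times B$, with base map $\mathbf tE$, depending smoothly on $x$.

By (2), $\theta$ is the identity of $F$ at $u=0$. Shrink $V$ so that $\theta$ is everywhere invertible, and call $V$ a *model*. For a local section $\alpha$, let $\hat\alpha$ be the vertical vector field with $\theta(\hat\alpha)=\alpha\circ\mathbf tE$. Here *vertical* refers to the projection $V\to U$.

**Lemma 3.**

(a) *The field $\hat\alpha$ is $\mathbf tE$-related to $\rho\alpha$, and $[\hat\alpha,\hat\beta]=\widehat{[\alpha,\beta]}$.*

(b) *For a vertical path $c$, we have $E(c(1))=[c^*\theta]\,E(c(0))$. If $c$ is an integral curve of $\hat\eta_t$, this equals $\Lambda_\eta E(c(0))$.*

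(c) *The ray $\lambda\mapsto(x,\lambda u)$, $\lambda\in I$, is an integral curve of $\hat e_u$.*

(d) *$E(v)$ is a unit if and only if $v\in N(A)$.*

(e) *Let $a_z$ be a smooth family of $A$-paths with $a_{z_0}=\ell_v$ for some $v\in V$. For $z$ near $z_0$ there is a smooth family of vertical paths $c_z$, starting on the zero section, with $c_z^*\theta=a_z\,dt$. Whenever $a_z=\ell_w$ with $w\in V$, we have $c_z(1)=w$.*

*Proof.* (a) These are the equations $R(\hat\alpha)=0$ and $S(\hat\alpha,\hat\beta)=0$ for $\theta$.

(b) Apply the convexity rule to $\Phi_x$, whose restriction to $\epsilon=0$ vanishes. The second statement then follows from (a).

(c) Pull back $\Phi_x$ by $(\epsilon,\lambda)\mapsto(\epsilon,\lambda u)$, and pull back $\ell_v\,dt$ by $(\epsilon,\lambda)\mapsto\epsilon\lambda$. Both flat forms restrict to zero on $\epsilon=0$ and have $\partial_\epsilon$-component $\ell_{\lambda v}(\epsilon)$. They agree by Lemma 1. Now set $\epsilon=1$.

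(d) If $\rho v=0$, then $\ell_v$ is the constant path $v$. So it suffices to show that $\gamma_v(1)=\gamma_v(0)$ implies $\rho v=0$. As in [CF], we use a period bound. The field $\rho e_u$ is $L$-Lipschitz on $U_0$ with $L<1$. Put $m=\max\|\dot\gamma_v\|$. Then $\|\dot\gamma_v(t)-\dot\gamma_v(t')\|\le Lm$ for all $t,t'$. Since $\int_0^1\dot\gamma_v=0$, averaging over $t'$ gives $m\le Lm$. Hence $m=0$.

(e) For $z$ near $z_0$, write $a_z(t)=(\gamma_z(t),u_z(t))\in U_0\times F$. Let $c_z$ be the integral curve of $\hat e_{u_z(t)}$ starting at $(\gamma_z(0),0)$. If $a_z=\ell_w$, it is the ray to $w$, by (c). In particular it exists on $I$ for $z=z_0$, hence also for nearby $z$. By (a) and ODE uniqueness, $\mathbf tEc_z=\gamma_z$. Thus $c_z^*\theta=a_z\,dt$. ∎

**Lemma 4.** *The plot $E$ satisfies* (E1).

*Proof.* Let $p(z)=[a_z]$ and $p(z_0)=E(v)$. Choose a homotopy from $a_{z_0}$ to $\ell_v$, with base map $\gamma$ and $\partial_\epsilon$-component $b$. Extend $b$ to $\eta$ by (3). Solve
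$$\partial_\epsilon\gamma_z(\epsilon,t)=\rho\,\eta(\epsilon,t,\gamma_z(\epsilon,t)),$$
with $\gamma_z(0,\cdot)$ the base path of $a_z$. For $z=z_0$ the solution is $\gamma$. By compactness, it exists on $I^2$ for all $z$ near $z_0$.

Apply Lemma 1 to $\phi=a_z\,dt$ and $b_z=\eta(\epsilon,t,\gamma_z)$. Since $\eta$ vanishes for $t\in\{0,1\}$, we obtain a smooth family of homotopies from $a_z$ to paths $a_z'$. By uniqueness, $a'_{z_0}=\ell_v$.

Apply Lemma 3(e) to $a_z'$, and put $f(z)=c_z(1)$. Then $f(z_0)=v$, and $Ef(z)=[a_z']=p(z)$ by Lemma 3(b). ∎

**Lemma 5.** *Each $v_0\in V$ has an open neighbourhood $V_0$ and a smooth map $\delta:V_0\times_MV_0\to V$ such that:*

- *$\delta(v,v')$ is on the zero section if and only if $v=v'$;*
- *if $E(v)=E(v')$, then $\delta(v,v')\in N(A)$.*

*Proof.* For $v=(x,u)$, let $\delta(v,v')$ be the image of $v'$ under the time-one flow of $\hat e_{-u}$. By Lemma 3(c), $\delta(v,v)=(x,0)$. So $\delta$ is defined and smooth near $(v_0,v_0)$. The flow is injective and preserves fibres, which gives the first property.

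If $E(v)=E(v')$, then Lemma 3(b) gives
$$E(\delta(v,v'))=\Lambda_{e_{-u}}E(v')=\Lambda_{e_{-u}}E(v)=E(x,0)=1_x.$$
Now apply Lemma 3(d). ∎

## 4. Proof of Theorem A: sufficiency

Assume (Q).

**The map $E$ is a chart.** Let $f,f':T\to V$ be smooth, with $Ef=Ef'$ and $f(z_0)=f'(z_0)$. They have the same projection to $M$, namely $\mathbf sEf$. On a small coordinate ball about $z_0$, the smooth map $\delta(f,f')$ takes values in $N(A)$, and it vanishes at $z_0$. Applying (Q) to the lines through $z_0$ shows that it vanishes on the ball. So $f=f'$ there. This is (E2), and Lemma 4 gives (E1).

**$\mathcal G(A)$ is a Q-groupoid.** Each $\Lambda_\eta\circ E$ is a chart on its open domain, since $\Lambda_\eta$ and its inverse preserve plots. The images of these charts cover $\mathcal G(A)$. By Lemma 2, $\mathcal G(A)$ is a Q-manifold with the plots of §2.3. In these charts the source map is $(x,u)\mapsto x$. The remaining axioms were noted in §2.3.

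**Its Lie algebroid is $A$.** In a model, define a vector bundle isomorphism
$$j:A|_U\to\operatorname{Lie}(\mathcal G(A))|_U,\qquad j(x,w)=T_{(x,0)}E(0,w).$$
For a local section $\alpha$ and small $\lambda$, Lemma 3(b) shows that the flow of $\hat\alpha$ satisfies
$$E(\operatorname{Fl}^{\hat\alpha}_\lambda v)=\sigma_{\lambda\alpha}(\mathbf tEv)\,E(v).$$
Differentiate at $\lambda=0$. For $v=(x,0)$ we get $j\alpha(x)=\frac d{d\lambda}\big|_0\sigma_{\lambda\alpha}(x)$, so $j$ does not depend on the model. For general $v$ we get $TE\circ\hat\alpha=\overrightarrow{j\alpha}\circ E$. By Lemma 3(a), $j$ preserves anchors and brackets. Under this identification,
$$E^*\theta_{\mathcal G(A)}=\theta. \tag{4}$$

**The classical case.** Suppose the zero section is open in $N(A)$. Then (Q) holds, and Lemma 5 shows that $E$ is locally injective. So $\mathcal G(A)$ is covered by injective charts. By (E1), their overlaps are open and their transition maps are smooth. Hence $\mathcal G(A)$ is a Lie groupoid.

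Its source fibres are Hausdorff. Indeed, if a sequence $g_n$ in $\mathbf s^{-1}(x)$ converges to both $g$ and $h$, then $\mathbf tg=\mathbf th$. The constant sequence $g_n^{-1}g_n=1_x$ then converges to $g^{-1}h$. Points are closed, so $g=h$. ∎

## 5. Necessity in Theorem A, and Theorem C

Let $H$ be a Q-groupoid. Let $\phi$ be a $\operatorname{Lie}(H)$-valued flat form with base map $\gamma$. A *primitive* of $\phi$ is a plot $g$ of $H$ with $\mathbf sg$ locally constant and $g^*\theta_H=\phi$. In particular, $\mathbf tg=\gamma$.

**Lemma 6.** *If $\phi$ is defined on $\mathbb R^k$ and $\mathbf th=\gamma(y_0)$, there is a unique primitive on $\mathbb R^k$ with $g(y_0)=h$.*

*Proof.* Take a chart $\pi:X\to H$ through $h$, and trivialize $\operatorname{Lie}(H)$ near $\gamma(y_0)$. Since $\mathbf t\pi$ is a submersion,
$$\Sigma=\{(y,\xi)\in\mathbb R^k\times X:\gamma(y)=\mathbf t\pi(\xi)\}$$
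is a submanifold. The $k$ vector fields $\partial_i+\vec e_{\phi_y(\partial_i)}$ are tangent to $\Sigma$ because $R=0$. They commute on $\Sigma$ because $S=0$. Their integral manifolds are locally the graphs of lifts of primitives. This gives local existence and, by (E1), local uniqueness.

The right translate of a primitive by a constant arrow is a primitive. Let $g$ be a primitive on a connected open set $W$. By local uniqueness, every germ of a primitive at a point of $W$ is the germ of $gh'$ for a unique arrow $h'$. Hence the germs of primitives form a covering space of $\mathbb R^k$. This covering is trivial, which proves the lemma. ∎

Define
$$\operatorname{dev}_H:\mathcal G(\operatorname{Lie}H)\to H,\qquad [a]\mapsto g(1)g(0)^{-1},$$
where $g$ is any primitive of $\tau^*(a\,dt)$. This is well defined: for a homotopy $\Phi$, a primitive of $(\tau\times\tau)^*\Phi$ is constant along $t=0$ and along $t=1$. Primitives pull back to primitives. Therefore $\operatorname{dev}_H$ is a groupoid morphism, and
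$$\operatorname{dev}_H[g^*\theta_H]=g(1)g(0)^{-1} \tag{5}$$
for each smooth path $g$ in a source fibre.

The map $\operatorname{dev}_H$ preserves plots. To see this, consider a smooth family $\tau^*(a_z\,dt)$. Near any $(z_0,t_0)$, solve the ODE of Lemma 6 in a chart, with parameter $z$ and with a unit as initial value at $t_0$. This gives a plot $g(z,t)$ that is a primitive for each $z$. After subdividing $I$, the map $z\mapsto\operatorname{dev}_H[a_z]$ is, near $z_0$, a finite product of plots $g_i(z,t_{i+1})g_i(z,t_i)^{-1}$.

Now let $\psi:A\to\operatorname{Lie}(H)$ be a morphism, and let $v$ lie in a model of $A$. The path $\ell_v$ extends to small negative times. Let $g$ be the local primitive of $\psi\ell_v\,dt$ for which $g(0)$ is a unit. By (5), $\operatorname{dev}_H\mathcal G(\psi)E(\lambda v)=g(\lambda)$ for small $\lambda$. Hence
$$\frac d{d\lambda}\Big|_0\operatorname{dev}_H\mathcal G(\psi)E(\lambda v)=\psi(v). \tag{6}$$

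**Necessity in Theorem A.** Let $A=\operatorname{Lie}(H)$ and $x\in M$. Near $(x,0)$, lift the plot $\operatorname{dev}_H\circ E$ to a smooth map $k$ into a chart $\pi:X\to H$. We have $\mathbf s\pi k(y,u)=y$. By (6) with $\psi=\mathrm{id}$, the differential of $k$ at $(x,0)$ maps $0\times F$ isomorphically onto $\ker T(\mathbf s\pi)$. Thus this differential is invertible, and $k$ is injective near $(x,0)$.

For $v=(y,u)\in N(A)$ near $(x,0)$, Lemma 3(d) gives
$$\pi k(v)=1_y=\pi k(y,0). \tag{7}$$

Let $c$ be a smooth curve in $N(A)$ with $c(t_0)=(x,0)$, and let $c_0$ be its projection to the zero section. By (7) and (E2), $kc=kc_0$ near $t_0$. So $c=c_0$ there, which proves (Q).

If $H$ is a Lie groupoid, choose $\pi$ injective. Then (7) forces $u=0$, so the zero section is open in $N(A)$. This completes the proof of Theorem A. ∎

**Proof of Theorem C.** Let $\Psi:G\to H$ be a morphism of Q-groupoids, and let $\psi$ be the restriction of $T\Psi$ to $\operatorname{Lie}(G)$. Differentiating $\Psi(gh^{-1})=\Psi(g)\Psi(h)^{-1}$ in $g$ at $g=h$ gives
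$$\Psi^*\theta_H=\psi\circ\theta_G.$$
So both $\theta_G$ and $\psi\circ\theta_G$ are flat. For each local form $\nu$ on $\operatorname{Lie}(H)$, it follows that $\theta_G^*(d\psi^*\nu-\psi^*d\nu)=0$. Since $\theta_G$ maps onto every fibre, $\psi$ is a morphism (compare [Sh, Lemma 2.6]). The chain rule gives functoriality.

The same identity shows that $\Psi$ sends primitives to primitives. Hence
$$\Psi\circ\operatorname{dev}_G=\operatorname{dev}_H\circ\,\mathcal G(\psi).$$

For $G=\mathcal G(A)$, the map $\operatorname{dev}_G$ is the identity. Indeed, local solvability of the ODE in Lemma 3(e) shows that each $A$-path is a product of pieces $c^*\theta$, with $c$ a vertical path in a model. By (4), (5) and Lemma 3(b), $\operatorname{dev}_G$ fixes the class of each piece.

Thus the only possible integration of a morphism $\psi:A\to\operatorname{Lie}(H)$ is $\operatorname{dev}_H\circ\,\mathcal G(\psi)$. This is a Q-smooth groupoid morphism, and its derivative is $\psi$ by (6). ∎

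## 6. Proof of Theorem B

In infinite dimensions the isotropy algebras can have monodromy of their own, so $N_x$ is not controlled by the topology of the orbit. We prove countability directly.

**Lemma 7.** *Suppose $M$ is second countable and the fibres of $A$ are separable. Then $N_x\cap V$ is countable for each model $V=U\times B$ and each $x\in U$.*

*Proof.* Fix countably many trivializations covering $M$, and a sequence of finite smooth partitions of unity on $I^2$ with mesh tending to zero. By the Lebesgue number lemma, construction (3) can always be carried out with one of these partitions and a finite list of these trivializations. There are only countably many such choices.

Suppose $N_x\cap V$ is uncountable. For each of its elements $v$, choose a homotopy from the zero path to $\ell_v$, and encode its $\partial_\epsilon$-component by a tuple $\beta^v$ as in (3). Uncountably many $v$ use the same partition and trivializations. Their tuples lie in the separable Fréchet space
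$$\mathcal D=\Big\{\beta\in\prod_jC^\infty(I^2,F_j):\ \operatorname{supp}\beta_j\subset K_j,\ \ \beta=0\text{ for }t\in\{0,1\}\Big\}.$$

The tuple $\beta^v$ determines $v$. It determines the base map of the homotopy through the ODE
$$\partial_\epsilon\gamma=\rho\,\eta_\beta(\epsilon,t,\gamma),\qquad\gamma(0,t)=x, \tag{8}$$
and then the whole homotopy through Lemma 1.

An uncountable subset of $\mathcal D$ has a non-isolated point. So there are $v_0$ and $v_n\ne v_0$ with $\beta^{v_n}\to\beta^{v_0}$. Pass to a subsequence for which $n^k(\beta^{v_n}-\beta^{v_0})$ is bounded for every $k$. For such a sequence, the special curve lemma [KM, 2.8] gives a smooth curve $\lambda\mapsto\beta_\lambda$ in $\mathcal D$ with
$$\beta_0=\beta^{v_0},\qquad\beta_{1/n}=\beta^{v_n}.$$

For $\lambda$ in a small open interval $J\ni0$, equation (8) with $\beta=\beta_\lambda$ has a solution $\gamma_\lambda$ on $I^2$. Apply Lemma 1 with $Y=J\times I$, with $\phi$ the zero form at $x$, and with $b=\eta_{\beta_\lambda}(\epsilon,t,\gamma_\lambda)$. Restricting the result to $\epsilon=1$ gives a flat form
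$$\Omega=a_\lambda(t)\,dt+r(\lambda,t)\,d\lambda\quad\text{on }J\times I.$$
Uniqueness in Lemma 1, applied to slices, shows that $a_0=\ell_{v_0}$ and $a_{1/n}=\ell_{v_n}$. It also shows that $r=0$ for $t\in\{0,1\}$, since $b$ vanishes there.

Shrink $J$, and let $c(\lambda,t)=c_\lambda(t)\in\{x\}\times B$ be given by Lemma 3(e). The flat forms $c^*\theta$ and $\Omega$ have the same $\partial_t$-component, and both restrict to zero on $t=0$. By Lemma 1, with $t$ as the evolution variable, they are equal.

Hence $\theta(\partial_\lambda c_\lambda(1))=r(\lambda,1)=0$, so $c_\lambda(1)$ is constant. For large $n$ this gives $v_n=c_{1/n}(1)=c_0(1)=v_0$, a contradiction. ∎

**Proof of Theorem B(1).** Let $c(\epsilon)\in N_{x(\epsilon)}$ be a smooth curve that vanishes at $\epsilon=0$. By transitivity, $\rho$ has a smooth local right inverse. So, for small $\epsilon$, the curve $x(\epsilon)$ is the base of an $A$-path $b(\epsilon)$. In a trivialization, let $P_\epsilon\in GL(F)$ solve
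$$\dot P_\epsilon=-C_{x(\epsilon)}(b(\epsilon),P_\epsilon\,\cdot\,),\qquad P_0=\mathrm{id}.$$

For $v\in\ker\rho_{x(0)}$, Lemma 1 and (2) show that $P_\epsilon v\,dt+b\,d\epsilon$ is flat. Thus $P_\epsilon v\in\ker\rho_{x(\epsilon)}$. By the convexity rule, the constant paths $v$ and $P_\epsilon v$ are conjugate in $\mathcal G(A)$. The same argument runs backwards from $\epsilon$ to $0$, so
$$P_\epsilon N_{x(0)}=N_{x(\epsilon)}.$$

Therefore $P_\epsilon^{-1}c(\epsilon)$ is a continuous curve in $N_{x(0)}$ through $0$. By Lemma 7 it takes only countably many values near $\epsilon=0$, so it vanishes there. This proves (Q), and Theorem A applies.

The vertical derivative of $\mathbf tE$ is the split surjection $\rho\theta$. Hence $(\mathbf t,\mathbf s)$ is a submersion in every chart $\Lambda_\eta E$, and the orbits are open. If $M$ is connected there is one orbit, so $(\mathbf t,\mathbf s)$ is surjective. ∎

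**Proof of Theorem B(2).** A morphism $\psi:A\to A'$ preserves homotopies, so $\psi(N(A))\subset N(A')$. Let $c$ be a smooth curve in $N(A)$ that meets the zero section. By Theorem A for $A'$, the curve $\psi c$ lies in the zero section. Since $\psi$ is injective on each $\ker\rho_x$, so does $c$. Thus $A$ satisfies (Q). ∎

## 7. An explicit form of the criterion

In this section $A$ is finite-dimensional and $M$ is second countable. Suppose the isotropy algebras $\ker\rho_x$ are abelian, and let $L_x$ be the orbit of $x$. By [CF, §3.3], $N_x$ is the image of the homomorphism
$$\partial_x:\pi_2(L_x,x)\to\ker\rho_x,\qquad \sigma\mapsto\int_\sigma\Omega. \tag{9}$$
Here $\Omega$ is the curvature of a splitting of the anchor, and the integral uses the natural flat connection on $\ker\rho|_{L_x}$.

Suppose also that the orbits are the fibres of a locally trivial fibre bundle. Then the countable groups $\pi_2(L_x,x)$ form a covering space $\Pi\to M$. Its local sections are represented by smooth families of spheres, so $\partial:\Pi\to A$ is smooth.

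**Theorem D.** *Under these assumptions:*

1. *$A$ is Q-integrable if and only if $\ker\partial_x$ is locally constant, that is, $Z=\bigcup_x\ker\partial_x$ is open in $\Pi$.*
2. *$A$ is integrable if and only if it is Q-integrable and its restriction to each orbit is integrable.*

*Proof.* (1) If (Q) holds, every smooth curve in $\Pi$ that meets $Z$ stays in $Z$. So $Z$ is open.

Conversely, suppose $Z$ is open. It is also closed. Let $c$ be a smooth curve in $N(A)$ on a compact interval $J$, vanishing at some point. Along the base curve, $\Pi$ and $Z$ pull back to constant groups $\Pi_0\supset Z_0$. The sets
$$J_\sigma=\{t\in J:c(t)=\partial(t,\sigma)\},\qquad\sigma\in\Pi_0/Z_0,$$
are closed and pairwise disjoint, and they cover $J$. Sierpiński's theorem [Si] says that a countable cover of a compact interval by pairwise disjoint closed sets has only one nonempty member. Thus $J_0=J$, which proves (Q).

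(2) By Theorem A(2), integrability of $A|_{L_x}$ implies that $N_x$ is discrete. Suppose this holds and $Z$ is open. Choose $\sigma_1,\dots,\sigma_k$ whose images form a basis of the lattice $N_x$, and extend them to local sections of $\Pi$. For $y$ near $x$ they generate $\Pi_y/Z_y$, so the vectors $\partial_y\sigma_i$ generate $N_y$. By continuity, these vectors stay uniformly linearly independent. Hence the zero section is open in $N(A)$. The converse is immediate. ∎

**Corollary.** *Let $L$ be a closed simply connected manifold. Let $\omega_y$ be a smooth family of symplectic forms on $L$, with $y$ in an open interval or a circle $J$. Give $L\times J$ the Poisson structure with leaves $(L,\omega_y)$. Its cotangent algebroid is Q-integrable if and only if*
$$\tfrac d{dy}[\omega_y]=f(y)\,w$$
*for a fixed class $w\in H^2(L;\mathbb R)$ and a positive function $f$.*

*Proof.* By [CF2, Prop. 5], the monodromy is the transverse variation of symplectic area. Up to sign, $\partial(\sigma)=\langle[\dot\omega_y],\sigma\rangle\,dy$ for $\sigma\in\pi_2(L)=H_2(L;\mathbb Z)$. So $Z$ is open exactly when each function $y\mapsto\langle[\dot\omega_y],\sigma\rangle$ has constant sign in $\{-,0,+\}$. By density of rational points, two real classes have the same sign on every integral homology class exactly when they are positive multiples of each other. ∎

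## 8. Examples and sharpness

Let $\mu$ be an area form of total area $1$ on $S^2$. For a leafwise closed 2-form $\omega$ on a foliation $\mathcal F$, let $A_\omega=T\mathcal F\oplus\mathbb R$, with bracket
$$[(X,f),(Y,g)]=([X,Y],\,Xg-Yf+\omega(X,Y)).$$
By (9), $N_x$ is the group of spherical periods of $\omega$ on the leaf through $x$.

**Example 1: Poisson manifolds.** On $S^2\times S^2\times\mathbb R$, take $\omega_y=e^y(\mu_1+\sqrt2\,\mu_2)$. By the Corollary, the cotangent algebroid is Q-integrable. It is not transitive, and it is not integrable because its monodromy groups are dense in the isotropy lines.

On $S^2\times S^1$, take $\omega_y=(2+\sin y)\mu$. This compact Poisson manifold is not Q-integrable, although all its monodromy groups are discrete.

**Example 2: transitivity on a dense open set is not enough.** Foliate $S^2\times\mathbb R$ by spheres, and take $\omega=y\mu$. Then $N_{(p,y)}=y\mathbb Z$, so $A_\omega$ fails (Q). The operator
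$$(X,f)\mapsto([y\partial_y,X],\ y\partial_yf-f)$$
is a derivation of $A_\omega$ with symbol $y\partial_y$, because $(y\partial_y-1)y=0$. The resulting semidirect product $A_\omega\oplus\mathbb R$ is transitive over $\{y\neq0\}$. It contains $A_\omega$, so by Theorem B(2) it is not Q-integrable.

**Example 3: second countability is needed, even in dimension four.** Form the Prüfer surface $\mathcal P$ from planes $\mathcal P_c$, $c\in\mathbb R$, by identifying $(x,y)\in\mathcal P_c$ with $(x,y')\in\mathcal P_{c'}$ when
$$x>0\quad\text{and}\quad c+xy=c'+xy'.$$
It is connected. It is Hausdorff, because the functions $x$ and $c+xy$ are globally defined and the open left half-planes are disjoint.

Choose a smooth $\chi$ equal to $0$ on $[-1,\infty)$ and to $1$ on $(-\infty,-2]$. Put $f=c\,\chi(x)$ on $\mathcal P_c$. Then $f$ is smooth on $\mathcal P$ and locally constant on $O=\{x<-2\}$. Write $\mu=d\lambda$ on $S^2\setminus\{\infty\}$. On the connected manifold
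$$M=\big(\mathcal P\times(S^2\setminus\{\infty\})\big)\cup(O\times S^2),$$
define a closed form $\omega$ to be $d(f\lambda)$ on the first piece and $f\mu$ on the second.

Every real number is the period of a sphere $\{p\}\times S^2$ with $p\in O$. Given $m\in M$, apply (9) in a connected second countable open set containing $m$ and that sphere. This gives $N_m=\mathbb R$. So the transitive algebroid $A_\omega=TM\oplus\mathbb R$ is not Q-integrable.

**Example 4: separability of the fibres is needed.** This is a variant of a construction of Douady and Lazard [DL]. Let $\mathfrak u$ be the Lie algebra of the unitary group of $\ell^2$, and let $\zeta=2\pi i\cdot\mathrm{id}$. That group is contractible [Ku], so the loop $\exp(t\zeta)$ is smoothly null-homotopic. Pulling back the Maurer–Cartan form shows that $\zeta\in N(\mathfrak u)$.

Take the $\ell^1$-sum of copies of $\mathfrak u$ indexed by $c\in[-1,1]$. Let $\mathfrak g$ be its quotient by the closed central ideal $\{(z_c\zeta)_c:\sum_c cz_c=0\}$. The image $\zeta_c$ of the $c$-th copy of $\zeta$ lies in $N(\mathfrak g)$. Moreover $\zeta_c=c\,\zeta_1$ and $\zeta_1\ne0$. So $\mathfrak g$, a transitive algebroid over a point, fails (Q).

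**Example 5: "smooth" cannot be replaced by "continuous" in (Q).** Foliate
$$M=(S^2\times\mathbb R)\setminus(\{\infty\}\times(-\infty,0])$$
by the level sets of $y$. For $y>0$, choose a smooth family $\mu_y$ of 2-forms of integral $1$ whose supports shrink to $\infty$ as $y\to0$. Let $f(y)=y(2+\sin(1/y))$. Put $\omega=f(y)\mu_y$ for $y>0$, and $\omega=0$ for $y\le0$. This form is smooth on $M$. The monodromy group is $f(y)\mathbb Z$ for $y>0$ and zero otherwise.

The graph of $f$ gives a continuous curve in $N(A_\omega)$ that leaves the zero section. Suppose a smooth curve did so. On a maximal interval where it is nonzero, its fibre coordinate is $kf(y(t))$ for a fixed integer $k\neq0$. At an endpoint where the curve vanishes, $y(t)\to0$. But $f$ has infinite variation near $0$, which contradicts smoothness. So $A_\omega$ is Q-integrable.

It is not integrable, by Theorem A(2), although its restriction to each orbit is. Thus local triviality is also needed in Theorem D(2).
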